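\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hmargin=3.2cm,vmargin=3.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cw}{\bullet}
\newcommand{\ho}{\circ}

\begin{document}

\title{Optimal lower bound for $(1,\leq 2)$-identifying codes\\ in the king grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $C$ of vertices of a graph is a $(1,\leq 2)$-identifying code if every set of at most two vertices can be recovered from the elements of $C$ in its closed neighbourhood. In 2003, Honkala and Laihonen constructed such a code in the infinite king grid with density $3/7 \approx 0.4286$ and proved the lower bound $9/22$. The lower bound was later raised to $5/12$ by Pelto and to $47/111 \approx 0.4234$ by Foucaud, Laihonen and Parreau. We close the gap by proving that every $(1,\leq 2)$-identifying code in the king grid has density at least $3/7$. The proof combines shares with a shifting scheme and needs no computer search.
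\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an undirected graph with path distance $d$, and let $r$ be a positive integer. For $X \subseteq V$, write
\[
B_r(X) = \{ v \in V \mid d(v,x) \leq r \text{ for some } x \in X \} .
\]
We refer to a set $C \subseteq V$ as a \emph{code}, to its elements as \emph{codewords}, and to the other vertices as \emph{holes}. The following notion goes back to Karpovsky, Chakrabarty and Levitin \cite{KCL}.

\begin{definition}
A code $C$ is \emph{$(r,\leq \ell)$-identifying} if $B_r(X) \cap C \neq B_r(Y) \cap C$ whenever $X$ and $Y$ are distinct subsets of $V$ with at most $\ell$ elements each.
\end{definition}

The graph studied here is the \emph{king grid} $G_K$. Its vertex set is $\Z^2$, and two distinct vertices are joined by an edge when they differ by at most one in each coordinate. With $Q_n = \{-n,\ldots,n\}^2$, the \emph{density} of a code in $G_K$ is
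\[
D(C) = \limsup_{n \to \infty} \frac{|C \cap Q_n|}{|Q_n|} .
\]
A code is \emph{optimal} if no code with the same identification property has smaller density. We use the following characterization.

\begin{thm}[Honkala and Laihonen {\cite[Theorem 2.1]{HL}}] \label{Char}
A code $C$ is $(1,\leq 2)$-identifying in $G_K$ if and only if the following conditions hold.
\begin{itemize}
\item[\textup{(A)}] No three consecutive vertices of a row or of a column are all holes.
\item[\textup{(B)}] No four vertices $(x,y)$, $(x+3,y)$, $(x,y+3)$, $(x+3,y+3)$ are all holes.
\end{itemize}
\end{thm}

For the lower bound we need only the necessity of these conditions. It follows by comparing $\{(0,0)\}$ with $\{(0,0),(1,0)\}$ and $\{(0,0),(1,1)\}$ with $\{(1,0),(0,1)\}$, and using symmetry. The code
\[
C_0 = \{ (x,y) \in \Z^2 \mid x+y \equiv 0,2 \text{ or } 4 \pmod 7 \}
\]
satisfies (A) and (B), since $\{0,2,4\}$ meets all the sets $\{t,t+1,t+2\}$ and $\{t,t+3,t+6\}$ modulo $7$. This is the code of density $3/7$ found in \cite{HL}.

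For $\ell=1$, the optimal density in the king grid is known for every radius: it is $2/9$ for $r=1$ and $1/(4r)$ for $r \geq 2$ (see the survey \cite{HJL}). For $\ell \geq 3$ there are no codes, because $B_r(\{(0,0)\}) \subseteq B_r(\{(-1,0),(1,0)\})$. For $\ell=2$, Honkala and Laihonen \cite{HL} showed that the optimal density is $1/4$ for all $r \geq 3$, and they left the radii $1$ and $2$ open. For $r=1$, they proved the lower bound $9/22 \approx 0.4091$. Pelto \cite{P} improved it to $5/12 \approx 0.4167$. Foucaud, Laihonen and Parreau \cite{FLP} then reached $47/111 \approx 0.4234$ by a discharging argument on the boundaries of $4 \times 4$ squares. To our knowledge, this has remained the best lower bound.

In this paper, we prove that every $(1,\leq 2)$-identifying code in $G_K$ has density at least $3/7$. Thus $C_0$ is optimal, and $r=2$ is the only radius for which the problem is still open.

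We use an averaging argument, as do Junnila \cite{J} and Junnila and Laihonen \cite{JL}, who treated $2$-identifying codes in the square and hexagonal grids. It can be phrased in their terms: one bounds the \emph{average} share of a codeword by shifting share according to local rules. Our argument differs from theirs in two ways. First, we compute shares with the four horizontal and vertical neighbours of a vertex instead of its ball in $G_K$. Second, we shift between holes and $2 \times 2$ squares instead of between codewords. Section~\ref{SecShare} introduces the shares and shows that all excess share can be concentrated on one type of hole. Section~\ref{SecProof} compensates for each hole of this type.

\section{Lower bounds using share} \label{SecShare}

From now on, $C$ is a code satisfying (A) and (B). The \emph{neighbours} of a vertex are the four vertices at Euclidean distance $1$ from it, and its \emph{diagonal neighbours} are the four at Euclidean distance $\sqrt 2$. Conditions (A) and (B) are invariant under the translations, rotations and reflections of $\Z^2$. To \emph{choose coordinates} means to apply such a map.

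For a hole $u$, let $J(u)$ be the set of codewords among its neighbours. By (A), $u$ has at most one horizontal and at most one vertical neighbour that is a hole. We call $u$
\[
\text{\emph{isolated} if } |J(u)|=4, \qquad \text{an \emph{end} if } |J(u)|=3, \qquad \text{a \emph{corner} if } |J(u)|=2 .
\]
Adapting the notion of Slater \cite{S}, we define the \emph{share} of a codeword $c$ by
\[
s(c) = 1 + \sum_{u} \frac{1}{|J(u)|} ,
\]
where $u$ runs through the holes that are neighbours of $c$. Every vertex contributes a total of $1$ to the shares. Hence we obtain $D(C) \geq 3/7$ if the share is on average at most $7/3$, that is, if the \emph{slack}
\[
\sigma(c) = 7 - 3 s(c)
\]
is on average nonnegative. Shifting share in one direction is the same as shifting slack in the other, and we work with slack because it leads to integer amounts.

Some more terminology is needed. A \emph{link} is a set of two neighbouring codewords. A \emph{cell} is a set of the form
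\[
[x,y] = \{ (x,y), (x+1,y), (x,y+1), (x+1,y+1) \} .
\]
A cell with exactly $k$ codewords is a \emph{$k$-cell}. A $2$-cell whose codewords form a link is a \emph{half cell}, and a $0$-cell is a \emph{block}. The neighbour relation divides the holes into \emph{components}, each of which is a path or a cycle. By (A), a block is a whole component. A component with two holes is a \emph{pair}, and one with three holes is a \emph{triple}. A corner is \emph{inner} if it does not lie in a block and both holes among its neighbours are corners.

The \emph{objects} that can hold slack are the vertices, cells, pairs and triples. Initially each codeword $c$ holds $\sigma(c)$, and all other objects hold $0$.

\begin{lemma} \label{Collect}
The slack can be redistributed, by bounded transfers over bounded distances, so that the objects hold at least the following amounts:
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c}
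inner corner & isolated hole & triple & pair & $3$-cell & $4$-cell & any other \\ \hline
$-1$ & $1$ & $1$ & $2$ & $2$ & $4$ & $0$
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
Put $w(v)=1$ for a codeword $v$, and $w(v)=1-3/|J(v)|$ for a hole $v$. Then $\sigma(c)$ is the sum of $w(v)$ over the four neighbours $v$ of $c$. Let $c$ give the (possibly negative) amount $w(v)$ to each neighbour $v$ that is a hole. For each neighbour $v$ that is a codeword, let $c$ give $1/2$ to both cells containing the link $\{c,v\}$. Now every codeword holds $0$. A hole $u$ holds $|J(u)|-3$, which is $1$, $0$ or $-1$ according as $u$ is isolated, an end or a corner. A cell holds one unit for each of its links. Thus half cells, $3$-cells and $4$-cells hold $1$, $2$ and $4$, respectively.

Next, let each half cell divide its unit equally among the corners that it contains. If it contains no corner, its two holes form a pair, and it gives its unit to that pair. A pair lies in two half cells and so receives $2$. By (A), a corner in a block lies in two half cells and receives $1/2$ from each.

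Any other corner that is not inner has an end as a neighbour. Let the corner be $(0,0)$, the end $(1,0)$, and the other neighbouring hole $(0,1)$. Then $(0,-1)$ and $(1,-1)$ are codewords, so the corner receives $1$ from the half cell $[0,-1]$. The middle hole of a triple receives $1$ in this way twice, and it passes the surplus unit on to the triple.
\end{proof}

\begin{example} \label{ExShare}
In $C_0$, the codewords with $x+y \equiv 0,2,4 \pmod 7$ have shares $5/2$, $2$, $5/2$, with average $7/3$. The holes with $x+y \equiv 1,3$ are isolated, and those with $x+y \equiv 5,6$ are inner corners. In contrast, the set $\{(x,y) \mid x+y \equiv 0 \pmod 3\}$ satisfies (A), but all of its holes are inner corners. Hence the rest of the proof has to rely on (B).
\end{example}

\section{The proof of the lower bound} \label{SecProof}

We start from the distribution given by Lemma~\ref{Collect}, in which only inner corners can hold negative amounts. The shifting scheme of Section~\ref{SecRules} lets every inner corner take one unit from a nearby object. In Section~\ref{SecMain}, we state three lemmas saying that no object gives away more than it has, and we deduce the main theorem. The lemmas are proved in Section~\ref{SecLemmas}.

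\subsection{The rules of the shifting scheme} \label{SecRules}

\paragraph{Supports.}
Let $H$ be a half cell. Choose coordinates so that $H=[0,0]$ and its link is $\{(0,0),(1,0)\}$. We say that $H$ is \emph{supported} if $C$ meets both of the sets
\[
\{(0,-1),(1,-1)\} \quad \text{and} \quad \{(-1,-1),(2,-1)\} .
\]
In this case, after a reflection in the line $x=1/2$ if necessary, we have $(-1,-1) \in C$. We fix one such choice of coordinates for each supported half cell and define its \emph{support} as follows.
\begin{itemize}
\item[(S1)] If $(0,-1) \in C$, the support is $[-1,-1]$, which is a $3$-cell or a $4$-cell. It supports $H$ \emph{via} the link $\{(0,0),(0,-1)\}$.
\item[(S2)] If $(0,-1) \notin C$, then $(1,-1) \in C$, and the support is the $3$-cell $[0,-1]$. It supports $H$ \emph{via} the link $\{(0,0),(1,0)\}$.
\end{itemize}

\paragraph{Positions.}
Let $p$ be an inner corner. A \emph{position} of $p$ is a choice of coordinates in which $p=(0,0)$ and the neighbouring holes are $(-1,0)$ and $(0,-1)$. There are two positions, and they differ by the reflection in the line $x=y$. As $p$ is not in a block, $(-1,-1)$ is a codeword. As $(-1,0)$ and $(0,-1)$ are corners, $(-1,1)$ and $(1,-1)$ are holes. Together with (A), this gives the constellation of Figure~\ref{Fig}(a). We say that $p$ \emph{faces} the vertex $z=(1,1)$.

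\begin{figure}[t]
\centering
\small
\setlength{\arraycolsep}{2.5pt}
\begin{tabular}{c@{\qquad}c@{\qquad}c}
$\begin{array}{r|ccccc}
2  & \cdot & \cw & \cdot & \cdot & \cdot \\
1  & \cdot & \ho & \cw & z & \cdot \\
0  & \cw & \ho & p & \cw & \cdot \\
-1 & \cdot & \cw & \ho & \ho & \cw \\
-2 & \cdot & \cdot & \cw & \cdot & \cdot \\
-3 & \cdot & \cdot & \cdot & \cdot & \cdot \\ \hline
   & -2 & -1 & \,0\, & \,1\, & \,2\,
\end{array}$
&
$\begin{array}{r|cccccc}
2  & \cdot & \cw & \cdot & \cdot & \cw & \cdot \\
1  & \cdot & \ho & \cw & \ho & \ho & \cw \\
0  & \cw & \ho & p & \cw & \ho & \cdot \\
-1 & \cdot & \cw & \ho & \ho & \cw & \cdot \\
-2 & \cdot & \ho & \cw & \ho & \cw & \cdot \\
-3 & \cdot & \cdot & \ho & \cw & \cdot & \cdot \\ \hline
   & -2 & -1 & \,0\, & \,1\, & \,2\, & \,3\,
\end{array}$
&
$\begin{array}{r|ccccccc}
2  & \cdot & \cw & \cdot & \ho & \cw & \cdot & \cdot \\
1  & \cdot & \ho & \cw & \ho & \ho & \cw & \cdot \\
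0  & \cw & \ho & p & \cw & \ho & \cw & \cdot \\
-1 & \cdot & \cw & \ho & \ho & \cw & \ho & \cdot \\
-2 & \cdot & \ho & \cw & \ho & \cw & \ho & \cdot \\
-3 & \cdot & \cdot & \ho & \cw & \cdot & \cw & \cdot \\ \hline
   & -2 & -1 & \,0\, & \,1\, & \,2\, & \,3\, & \,4\,
\end{array}$
\\ \noalign{\smallskip}
(a) A position of $p$ & (b) Rules 6--9 & (c) Rules 8 and 9
\end{tabular}
\caption{The constellations around an inner corner $p$. Codewords are marked by $\cw$, holes by $\ho$, and undetermined vertices by a dot.}
\label{Fig}
\end{figure}

A position is \emph{open} if $z$ and $(2,1)$ are both holes. Thus $p$ has one open position if $z$ is an end, two if $z$ is a corner, and none otherwise. In an open position, (B) applied to the holes $(-1,1)$ and $(2,1)$ shows that
\begin{equation} \label{Open}
(-1,-2) \in C \quad \text{or} \quad (2,-2) \in C .
\end{equation}

Each inner corner $p$ belongs to exactly one of the following three cases. It takes one unit according to the first rule of its case that applies.

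\paragraph{Case I: $p$ has no open position.}
\begin{itemize}
\item \emph{Rule 1.} If $z \in C$, then $p$ takes from the $3$-cell $[0,0]$.
\item \emph{Rule 2.} Otherwise $z$ is an isolated hole, and $p$ takes from $z$.
\end{itemize}

\paragraph{Case II: $(-1,-2)$ is a hole in some open position.}
Fix such a position. By \eqref{Open}, we have $(2,-2) \in C$.
\begin{itemize}
\item \emph{Rule 3.} If $(1,-2) \in C$, then $p$ takes from the $3$-cell $[1,-2]$. Its hole $(1,-1)$ is an end.
\end{itemize}
Otherwise $(1,-2)$ is a hole and $(1,-3) \in C$ by (A). Hence $(1,-2)$ is an end, $(1,-1)$ is a corner that is not inner, and $[1,-2]$ is a half cell.
\begin{itemize}
\item \emph{Rule 4.} If $(2,0) \in C$, then $p$ takes from the $3$-cell $[1,-1]$. Its hole is $(1,-1)$.
\item \emph{Rule 5.} If $(0,-3) \in C$, then $p$ takes from the $3$-cell $[0,-3]$. Its hole is $(1,-2)$.
\end{itemize}
Otherwise we have the constellation of Figure~\ref{Fig}(b). By (B) applied to the holes $(0,0)$ and $(0,-3)$, one of $(3,0)$ and $(3,-3)$ is a codeword.
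\begin{itemize}
\item \emph{Rule 6.} If $(3,-1)$ or $(3,-2)$ is a codeword, then the half cell $[1,-2]$ is supported, and $p$ takes from its support.
\end{itemize}
Otherwise $(3,-1)$ and $(3,-2)$ are holes, and (A) gives $(3,0),(3,-3) \in C$. Hence $(2,0)$ is an end, $(2,1)$ is a corner, and $[2,0]$ is a half cell.
\begin{itemize}
\item \emph{Rule 7.} If $(1,2) \in C$, then $\{(1,1),(2,1),(2,0)\}$ is a triple, and $p$ takes from it.
\end{itemize}
Otherwise we have the constellation of Figure~\ref{Fig}(c). By (B) applied to the holes $(1,-1)$ and $(1,2)$, one of $(4,-1)$ and $(4,2)$ is a codeword.
\begin{itemize}
\item \emph{Rule 8.} If $(4,0)$ or $(4,1)$ is a codeword, then the half cell $[2,0]$ is supported, and $p$ takes from its support.
\item \emph{Rule 9.} Otherwise $(4,-1) \in C$ by (A), and $(4,-2) \in C$ by (B) applied to the holes $(1,1)$, $(4,1)$ and $(1,-2)$. Hence $\{(3,-1),(3,-2)\}$ is a pair, and $p$ takes from it.
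\end{itemize}

\paragraph{Case III: $p$ has an open position, and $(-1,-2) \in C$ in every open position.}
In an open position, $[-1,-2]$ is now a $3$-cell whose hole is the corner $(0,-1)$.
\begin{itemize}
\item \emph{Rule 10.} If $z$ is an end, then $p$ takes from the cell $[-1,-2]$ of its unique open position.
\end{itemize}
Otherwise both positions are open, so $(-1,-2)$ and $(-2,-1)$ are both codewords.
\begin{itemize}
\item \emph{Rule 11.} If $(-2,-2) \in C$, then $p$ takes from the $4$-cell $[-2,-2]$.
\item \emph{Rule 12.} Otherwise (B) applied to the holes $(-2,-2)$ and $(1,1)$ shows that $(1,-2)$ or $(-2,1)$ is a codeword. Fix a position in which $(1,-2) \in C$. Then $p$ takes from $[-1,-2]$. Here $(1,-1)$ is an end, so the corner $(0,-1)$ is not inner.
\end{itemize}

\paragraph{Corrections.}
Two further rules deal with objects that might otherwise give too much.

Suppose first that two inner corners $p$ and $p'$ take from the same $3$-cell $Q$ by Rule~10. In the open position of $p$, we have $Q=[-1,-2]$. Both $p$ and $p'$ are neighbours of the hole $(0,-1)$ of $Q$, so $p'=(1,-1)$. The open position of $p'$ is therefore obtained from that of $p$ by the reflection
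\[
\rho(x,y) = (y+1,x-1) ,
\]
which preserves $Q$ and exchanges $p$ with $p'$. Consequently $(1,1)$ and $\rho(1,1)=(2,0)$ are both ends, and they have the hole $(2,1)$ as a common neighbour.
\begin{itemize}
\item \emph{Rule 13.} In this situation, $Q$ takes one unit from the triple $\{(1,1),(2,1),(2,0)\}$.
\end{itemize}

Suppose next that an isolated hole $t=(0,0)$ is faced by inner corners at $(-1,-1)$ and $(1,1)$, and that all four diagonal neighbours of $t$ are holes. By Figure~\ref{Fig}(a), the vertices $(-1,-2)$, $(0,-2)$, $(2,1)$ and $(2,0)$ are holes. By (A), we have $(1,-2),(2,-1) \in C$, so the hole $t'=(1,-1)$ is isolated. By (B) applied to the holes $(-1,-2)$, $(-1,1)$ and $(2,1)$, we have $(2,-2) \in C$. Thus exactly one diagonal neighbour of $t'$ is a codeword, and it is the one opposite to $t$.
\begin{itemize}
\item \emph{Rule 14.} In this situation, $t$ takes one unit from $t'$. (We fix one admissible choice of coordinates, so $t$ takes only once.)
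\end{itemize}

Finally, every $3$-cell whose hole is isolated hands its remaining amount, whatever its sign, to that hole. This completes the shifting scheme.

\begin{example}
In the code $C_0$, the inner corners with $x+y \equiv 5$ face the isolated holes with $x+y \equiv 3$, and those with $x+y \equiv 6$ face the isolated holes with $x+y \equiv 1 \pmod 7$. Only Rule~2 is used, and every object ends with exactly $0$.
\end{example}

\subsection{The main theorem} \label{SecMain}

After the shifting, every inner corner holds a nonnegative amount. The only objects that have lost slack are pairs, triples, $4$-cells, $3$-cells and isolated holes. They are covered by the next three lemmas, which we prove in Section~\ref{SecLemmas}.

\begin{lemma} \label{LemSmall}
After the shifting, every pair, triple and $4$-cell holds a nonnegative amount.
\end{lemma}

\begin{lemma} \label{LemThree}
After the shifting, every $3$-cell holds a nonnegative amount.
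\end{lemma}

\begin{lemma} \label{LemIsolated}
After the shifting, every isolated hole holds a nonnegative amount.
\end{lemma}

\begin{thm} \label{Main}
Every $(1,\leq 2)$-identifying code $C$ in the king grid satisfies
\[
D(C) \geq \frac{3}{7} .
\]
Consequently, the optimal density of such a code is exactly $3/7$.
\end{thm}

\begin{proof}
By Theorem~\ref{Char}, the code $C$ satisfies (A) and (B). Each vertex of $Q_{n-1}$ contributes a total of $1$ to the shares of the codewords in $Q_n$. Therefore
\begin{equation} \label{Eq1}
\sum_{c \in C \cap Q_n} \sigma(c) = 7|C \cap Q_n| - 3\sum_{c \in C \cap Q_n} s(c) \leq 7|C \cap Q_n| - 3|Q_{n-1}| .
\end{equation}

The left-hand side is the initial amount held by the objects contained in $Q_n$. In Lemma~\ref{Collect} and in the shifting scheme, the amounts moved, the distances over which they move and the number of transfers per object are bounded by absolute constants. Objects have bounded diameter, and each vertex lies in a bounded number of them. Hence the total amount held by the objects contained in $Q_n$ changes by at most $Kn$, for an absolute constant $K$. By Lemmas~\ref{Collect} and \ref{LemSmall}--\ref{LemIsolated}, this total is nonnegative at the end. Thus
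\begin{equation} \label{Eq2}
\sum_{c \in C \cap Q_n} \sigma(c) \geq -Kn .
\end{equation}
From \eqref{Eq1} and \eqref{Eq2} we get
\[
\frac{|C \cap Q_n|}{|Q_n|} \geq \frac{3}{7} \cdot \frac{(2n-1)^2}{(2n+1)^2} - \frac{Kn}{7(2n+1)^2} ,
\]
and the right-hand side tends to $3/7$. The code $C_0$ attains the bound.
\end{proof}

\subsection{The proofs of the lemmas} \label{SecLemmas}

We begin with two auxiliary results about Rules~6 and~8, the only rules that involve supports. We say that $p$ \emph{uses} the half cell $[1,-2]$ in Rule~6 and the half cell $[2,0]$ in Rule~8.

\begin{lemma} \label{LemOnce}
Each half cell is used by at most one inner corner.
\end{lemma}

\begin{proof}
In both rules, one hole of the half cell is an end and the other is a corner. A choice of coordinates is determined by the coordinates of this end, this corner and the half cell. Hence a half cell is used at most once by Rule~6 and at most once by Rule~8.

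Suppose that $p$ uses $H$ by Rule~8 and $p'$ uses $H$ by Rule~6. In the position of $p$, we have $H=[2,0]$, with end $(2,0)$ and corner $(2,1)$. In the position of $p'$, we have $H=[1,-2]$, with end $(1,-2)$ and corner $(1,-1)$. So a vertex with coordinates $v$ in the position of $p'$ has coordinates $v+(1,2)$ in the position of $p$. By Figure~\ref{Fig}(b), the vertices $(-1,0)$ and $(2,0)$ are holes in the position of $p'$. Thus $(0,2)$ and $(3,2)$ are holes in the position of $p$. By Figure~\ref{Fig}(c), so are $(0,-1)$ and $(3,-1)$. This contradicts (B).
\end{proof}

\begin{lemma} \label{LemSupport}
Let a $3$-cell $Q$ support a half cell $H$ via the link $L$. Choose coordinates so that $Q=[0,0]$, the hole of $Q$ is $(0,0)$, and $L=\{(1,0),(1,1)\}$. Then
\begin{itemize}
\item[\textup{(i)}] $(0,-1) \in C$;
\item[\textup{(ii)}] $(2,0) \in C$ or $(2,-1) \in C$;
\item[\textup{(iii)}] $H=[1,-1]$ if $(2,0) \in C$, and $H=[1,0]$ otherwise.
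\end{itemize}
In particular, a $3$-cell gives at most one unit via each of its two links by Rules~6 and~8. By these rules it gives nothing if its hole is a corner, and at most one unit in total if its hole is an end.
\end{lemma}

\begin{proof}
Start from the coordinates used to define the support of $H$. There $(0,1)$ and $(1,1)$ are holes, so $(-1,1) \in C$ by (A).

In case (S1), the required change of coordinates is $(x,y) \mapsto (x+1,-y)$. It sends the codewords $(-1,1)$ and $(1,0)$ to $(0,-1)$ and $(2,0)$, and it sends $H$ to $[1,-1]$. In case (S2), the change is $(x,y) \mapsto (y+1,x)$. It sends the codewords $(-1,-1)$ and $(-1,1)$ to $(0,-1)$ and $(2,-1)$, the hole $(0,1)$ to $(2,0)$, and $H$ to $[1,0]$. This proves (i)--(iii).

By (iii), the cell $Q$ and the link $L$ determine $H$, and by Lemma~\ref{LemOnce}, $H$ is used at most once. By (i), the link $\{(1,0),(1,1)\}$ can serve only if $(0,-1) \in C$. Symmetrically, the other link of $Q$ can serve only if $(-1,0) \in C$. Neither of these two vertices is a codeword if $(0,0)$ is a corner, and exactly one is if $(0,0)$ is an end.
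\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemSmall}]
A pair holds $2$ units and gives only by Rule~9. In that rule, the half cell $[1,-2]$ consists of the translates of the pair by one and by two steps in a direction perpendicular to it. A given pair admits two such cells. As in the proof of Lemma~\ref{LemOnce}, each of them determines $p$. Hence the pair gives at most $2$ units.

A triple holds $1$ unit and gives only by Rules~7 and~13. In both rules it is $\{(1,1),(2,1),(2,0)\}$, which determines the coordinates up to the reflection $\rho$. So the triple determines the set $\{(0,0),(1,-1)\}$ and the cell $[-1,-2]$. In Rule~7, exactly one vertex of this set is an inner corner, and that vertex is the recipient. In Rule~13, both vertices are inner corners, and the cell is the recipient. Hence the triple gives at most $1$ unit.

A $4$-cell $Q$ holds $4$ units and gives only by Rules~6, 8 and~11. Exactly four cells have exactly one vertex in common with $Q$, and we assign each unit taken from $Q$ to one of them. In Rules~6 and~8, we choose the half cell used; this is possible because $Q$ supports it as in (S1). In Rule~11, we choose $[-1,-1]$. This is a $1$-cell, and it determines $p$ as the vertex opposite to its codeword. By Lemma~\ref{LemOnce}, no cell is chosen twice. Hence $Q$ gives at most $4$ units.
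\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemThree}]
Let $Q$ be a $3$-cell with hole $u$. It holds $2$ units before the shifting. If $u$ is isolated, then $Q$ ends with $0$ by the last step of the scheme. Three cases remain.

(1) \emph{$u$ is an end.} Then $Q$ gives only by Rules~3, 5, 6 and~8. By Lemma~\ref{LemSupport}, Rules~6 and~8 account for at most one unit. List the component of $u$ along its path as $u,u_2,u_3,u_4,\ldots$, and consider the line through $u$ and $u_2$. In Rule~3, the recipient is $u_3$, and $Q$ lies on the side of this line that does not contain $u_3$. In Rule~5, the recipient is $u_4$, and $Q$ lies on the side that contains $u_3$. So Rules~3 and~5 together account for at most one unit, and $Q$ gives at most $2$ units.

(2) \emph{$u$ is a corner that is not inner.} By Lemma~\ref{LemSupport}, $Q$ gives only by Rules~4, 10 and~12. In each of these rules the recipient lies in the component of $u$. If $Q$ gives anything, this component therefore contains an inner corner and is not a block. Hence $u$ has an end $e$ as a neighbour, and we can list the component as $e,u,u_3,u_4,\ldots$. The recipient is $u_3$ in Rules~10 and~12, and $u_4$ in Rule~4. Since an inner corner takes only one unit, $Q$ gives at most $2$ units.

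(3) \emph{$u$ is an inner corner.} Rules~4 and~12 require the hole of $Q$ to have an end as a neighbour, and Rules~6 and~8 are excluded by Lemma~\ref{LemSupport}. So $Q$ gives one unit to $u$ by Rule~1, and otherwise only to the two holes neighbouring $u$, by Rule~10. If it gives to both of them, it receives one unit by Rule~13. Its net loss is therefore at most $2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemIsolated}]
Let $t=(0,0)$ be an isolated hole, and let $j$ be the number of codewords among its diagonal neighbours. Then $t$ lies in exactly $j$ $3$-cells. Because of the last step of the scheme, we may treat $t$ and these cells together. They hold at least $1+2j$ units. The hole $t$ gives only by Rules~2 and~14, in both cases to a diagonal neighbour, and at most one unit to each. The cells give only by Rules~6 and~8. Call two diagonal neighbours of $t$ \emph{consecutive} if they are not opposite to each other.

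Assume first that $j=0$. Then $t$ gives nothing by Rule~14. Two consecutive diagonal neighbours, say $(-1,-1)$ and $(1,-1)$, cannot both be inner corners facing $t$. Indeed, by Figure~\ref{Fig}(a), the vertices $(-1,-2)$, $(0,-2)$ and $(1,-2)$ would then be holes, contrary to (A). So $t$ gives at most $2$ units by Rule~2. If it gives $2$, the recipients are opposite to each other, and $t$ receives one unit by Rule~14. Its net loss is at most $1$.

Assume now that $j \geq 1$. The $j$ cells have $2j$ links in total, and by Lemma~\ref{LemSupport} at most one unit is given via each link. Let $v$ be a diagonal neighbour that takes a unit from $t$.

Suppose that some diagonal neighbour consecutive to $v$ is a codeword. Choose coordinates so that $v=(1,-1)$ and $(1,1) \in C$. In Rule~14, both diagonal neighbours consecutive to the recipient are holes, so $v$ takes by Rule~2. Thus $v$ is an inner corner facing $t$, and by Figure~\ref{Fig}(a) the vertices $(2,-1)$ and $(2,0)$ are holes. By Lemma~\ref{LemSupport}(ii), the cell $[0,0]$ gives nothing via the link $\{(1,0),(1,1)\}$. We charge the unit taken by $v$ to this link. Since $t$ and the link determine $v$, no link is charged twice.

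Otherwise both diagonal neighbours consecutive to $v$ are holes. Then $j=1$, and $v$ is opposite to the only codeword among the diagonal neighbours of $t$. So there is at most one such $v$.

Altogether, $t$ and its $3$-cells give at most $2j+1$ units, as required.
\end{proof}

\end{document}
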